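\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tl}{\tilde{\slashed{\ell}}}
\begin{document}

\begin{center}
{\large\bf Radiative corrections to the mixed condensate in the QCD sum rules for the heavy-light mesons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the $\mathcal{O}(\alpha_s)$ corrections to the Wilson coefficients of the dimension-5 mixed condensate $\langle\bar q g_s\sigma Gq\rangle$ and of the dimension-4 term $m_q\langle\bar qq\rangle$ in the heavy-light correlation functions, with exact dependence on the heavy quark mass. One formula for each operator covers the pseudoscalar, scalar, vector, axial-vector and tensor currents. The light-quark condensate terms of the sum rules are thereby known at next-to-leading order through dimension 5. The results satisfy the renormalization group equations, the Ward identities and heavy-quark spin symmetry. At typical Borel parameters for the bottom mesons, the scale and mass-scheme ambiguity of the mixed condensate term falls from $(40-60)\%$ to about $6\%$ in the vector and axial-vector channels, and from $(10-30)\%$ to $(4-9)\%$ in the spin-zero channels. At fixed masses and thresholds, the new terms shift the decay constants of the sixteen lowest heavy-light mesons by less than $1\,\mathrm{MeV}$.
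\end{abstract}

\section{Introduction}

The leptonic width of a heavy-light meson is proportional to $f^2|V_{q_1q_2}|^2$, so the decay constant $f$ is needed to extract CKM matrix elements from these decays. In the QCD sum rules \cite{SVZ}, the masses and decay constants follow from the operator product expansion (OPE) of two-point functions. The condensates $\langle\bar qq\rangle$ and $\langle\bar q g_s\sigma Gq\rangle$ play a special role: they change sign between parity partners and generate the splitting between them.

Wang \cite{Wang} analyzed the $0^\mp$ and $1^\mp$ mesons with condensates up to dimension 6 and an $\mathcal{O}(\alpha_s)$ correction to the dimension-3 term. The perturbative term is known to $\mathcal{O}(\alpha_s^2)$ \cite{CS}. The $\mathcal{O}(\alpha_s)$ correction to the dimension-3 term is given in Ref.\cite{JL} for the pseudoscalar current and in Ref.\cite{GKPR} for the vector current, and Ref.\cite{PZ} extends the sum rules to tensor currents. Radiative and light-mass corrections to the quark condensate term in the lowest pseudoscalar moments were considered in Ref.\cite{Davies}. In the static limit, the coefficients up to dimension 4 are known to three loops \cite{CG}.

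The mixed condensate coefficient has remained at tree level, both at finite mass \cite{JM,GKPR} and in the static limit \cite{CG}. The closest calculation we know is that of Nishikawa and Tanaka \cite{NT}. They obtained $\mathcal{O}(\alpha_s)$ mixed condensate terms for different, static correlation functions, which contain a quark-antiquark-gluon current. The missing correction matters for the positive-parity mesons. In a recent study of the $B_{s0}^*$ and its partners, Mutuk \cite{Mutuk} notes that the $\mathcal{O}(\alpha_s)$ corrections to the mixed and gluon condensates are unknown. He assigns an uncertainty of $(16-41)\,\mathrm{MeV}$ to the masses from the choice of quark mass scheme in these terms.

In this article we derive the $\mathcal{O}(\alpha_s)$ correction to the mixed condensate for arbitrary $p^2/m_Q^2$. We also derive the correction to the $m_q\langle\bar qq\rangle$ term, which is of similar size for the strange mesons. To our knowledge both closed forms are new, as is the static limit of the first. We use the standard background field method \cite{Abbott,NSVZ,Grozin} and the method of projectors \cite{GL}. Following Broadhurst and Grozin \cite{BG}, we describe all Dirac structures by one parameter.

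Sect.2 contains the derivation, the sum rules and the checks. Sect.3 gives the numerical size of the corrections, and Sect.4 the conclusion.

\section{QCD sum rules for the heavy-light mesons}

We consider
\begin{equation}
\Pi(p)=i\int d^4z\,e^{ip\cdot z}\langle0|T\{J(z)J^\dagger(0)\}|0\rangle\,,\qquad J=\bar q\,\Gamma Q\,,
\end{equation}
with $\Gamma=i\gamma_5,\,1,\,\slashed e,\,\slashed e\gamma_5$ for the $P$, $S$, $V$, $A$ channels, where $e\cdot p=0$ and $e^2=-1$. We write $m=m_Q$. With the decay constants normalized as in Ref.\cite{Wang}, a ground state of mass $M$ contributes
\begin{equation}
\Pi=\frac{\mathcal{N}f^2}{M^2-p^2}+\cdots\,,\qquad \mathcal{N}_P=\frac{M^4}{(m+m_q)^2}\,,\qquad \mathcal{N}_{S/V/A}=M^2\,.
\end{equation}

We work in $d=4-2\epsilon$ dimensions with an anticommuting $\gamma_5$. We take $0<p^2<m^2$ in the rest frame of $p$; the results continue analytically to other $p^2$. Each $\Gamma$ commutes or anticommutes with each $\gamma_\mu$, so
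\begin{equation}
\Gamma\gamma_\mu\Gamma^{-1}=\eta\,\tilde\gamma_\mu\,,\qquad \tilde\gamma_\mu=R_\mu\gamma_\mu\,,\qquad R_\mu=\pm1\,,\qquad R_0=1\,,\qquad r\equiv\sum_\mu R_\mu\,,
\end{equation}
and $\gamma_0\Gamma^\dagger\gamma_0=\eta\Gamma^{-1}$. A tilde always denotes the action of the reflection $R$. The current enters only through $\eta$ and $r=r_0+r_1\epsilon$:
\begin{center}
\begin{tabular}{c|cccccc}
$\Gamma$ & $i\gamma_5$ & $1$ & $\slashed e$ & $\slashed e\gamma_5$ & $\gamma_0$ & $\slashed e\gamma_0$\\ \hline
$\eta$ & $-$ & $+$ & $-$ & $+$ & $+$ & $-$\\
$r$ & $d$ & $d$ & $d-2$ & $d-2$ & $2-d$ & $4-d$\\
$\xi\equiv r_0r_1$ & $-8$ & $-8$ & $-4$ & $-4$ & $-4$ & $0$
\end{tabular}
\end{center}
The last two columns are the longitudinal vector current and the tensor current.

Let $O_3=\langle\bar qq\rangle$ and $O_5=\langle\bar qg_s\sigma Gq\rangle$. The light-quark condensate terms through dimension 5 are
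\begin{equation}\label{ope}
\Pi=-\eta\left(c_3\frac{O_3}{m}+c_5\frac{O_5}{m^3}\right)-c_4\frac{m_qO_3}{m^2}\,,\qquad c_j=c_j^{(0)}+a\,c_j^{(1)}\,,\qquad a=\frac{\alpha_s}{4\pi}\,.
\end{equation}
We omit terms of order $m_q^2O_3$ and $m_qO_5$. The gluon condensate and the unit operator are treated as in Refs.\cite{JL,GKPR}. We use the notation
\begin{gather}
x=\frac{p^2}{m^2}\,,\quad \Delta=1-x\,,\quad L=\log\Delta\,,\quad l=\log\frac{\mu^2}{m^2}\,,\quad \chi=-\frac{x+L}{x^2}\,,\nonumber\\
n=d-1\,,\quad N=d(d-1)\,,\quad t=r-1\,,\quad \delta=d-r\,,
\end{gather}
and set $m=1$ during the derivation.

\paragraph{Expansion in the background field.}
Define $P_\mu=iD_\mu$, $F_{\mu\nu}=[P_\mu,P_\nu]$, $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$ and $\F=\gamma^{\mu\nu}F_{\mu\nu}=g_s\sigma G$. Then $\slashed P^2=P^2+\F/2$. With $\tr\,1=1$, Lorentz invariance and the Dirac equation give, for any Dirac matrix $X$,
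\begin{align}
\langle\bar qXq\rangle&=O_3\,\tr X\,, & \langle\bar qXP_\mu q\rangle&=\frac{m_qO_3}{d}\,\tr(X\gamma_\mu)\,,\nonumber\\
\tfrac12\langle\bar qX\{P_\mu,P_\nu\}q\rangle&=-\frac{O_5}{2d}\,g_{\mu\nu}\,\tr X\,, & \langle\bar qXF_{\mu\nu}q\rangle&=-\frac{O_5}{N}\,\tr(X\gamma_{\mu\nu})\,.\label{avg}
\end{align}
For $X$ linear in $F$, let $\langle X\rangle$ be the coefficient of $O_5$ in $\langle\bar qXq\rangle$. Split $\F=\F_E+\F_B$ into its $(0i)$ and $(ij)$ components. Then
\begin{equation}\label{proj}
\langle\tilde\F_E\rangle=\frac{2t}{N}\,,\quad \langle\tilde\F_B\rangle=\frac{t^2-n}{N}\,,\quad
\langle F_{\mu\nu}a^\mu b^\nu\slashed c\slashed e\rangle=\frac{a\cdot c\;b\cdot e-a\cdot e\;b\cdot c}{N}\,,
\end{equation}
where $a,b,c,e$ are arbitrary vectors and the tilde on $\F$ acts only on the Dirac matrices.

We represent a symmetrically ordered function of $P$ by a function of a commuting vector $u$. By Eq.(\ref{avg}), such a function $h(u)$ contributes $-\frac{1}{4d}\Box_u\tr\,h|_{u=0}$ to $c_5$. To first order in $F$, the product of two operators is represented by
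\begin{equation}\label{star}
h_1h_2+\tfrac12F_{\mu\nu}\,\partial^\mu h_1\,\partial^\nu h_2\,.
\end{equation}
The heavy quark propagator and the gluon propagator in the background Feynman gauge are represented by
\begin{equation}\label{prop}
S(\ell)=\frac{\slashed\ell+1}{\ell^2-1}-\frac{\{\slashed\ell+1,\F\}}{4(\ell^2-1)^2}\,,\qquad
D_{\alpha\beta}(k)=\frac{g_{\alpha\beta}}{k^2}-\frac{2F_{\alpha\beta}}{k^4}\,.
\end{equation}
The light quark propagator $S_0$ has the same form as $S$ with mass $m_q$.

At tree level, $\Pi=-\eta\langle\bar q\,\Gamma S(p+P)\Gamma^{-1}q\rangle$. Terms odd in $m$ have an even number of Dirac matrices on the heavy line and give $c_3$ and $c_5$. Terms even in $m$ acquire a second factor $\eta$ and give $c_4$. For a function $h(x)$, define $\mathcal{D}h=-xh''/d-(d^2-r^2)h'/(2N)$. This is the coefficient of $O_5$ in $h\big((\slashed p+\tilde{\slashed P})^2\big)$. Hence
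\begin{equation}\label{tree}
c_3^{(0)}=-\frac1\Delta\,,\qquad c_4^{(0)}=-\frac{r}{d\Delta}-\frac{2x}{d\Delta^2}\,,\qquad
c_5^{(0)}=\mathcal{D}c_3^{(0)}=\frac{d^2-r^2}{2N\Delta^2}+\frac{2x}{d\Delta^3}\,.
\end{equation}

At one loop there are a self-energy diagram, two vertex diagrams and a box diagram. The two vertex diagrams are equal by charge conjugation. With $\ell=p+k$, the sum without background field is
\begin{equation}\label{diag}
aC_F\int_k\frac{1}{k^2}\Big\{\tilde S(p)\tilde\gamma^\alpha\tilde S(\ell)\tilde\gamma_\alpha\tilde S(p)
+2\tilde S(p)\,\rho\big(\tilde S(\ell)S_0(k)\big)+\gamma^\alpha S_0(k)\tilde S(\ell)S_0(k)\gamma_\alpha\Big\}\,,
\end{equation}
where $\int_k=(\mu^2e^{\gamma_E})^\epsilon\int d^dk/(i\pi^{d/2})$ and $\rho(X)=\tilde\gamma^\alpha X\gamma_\alpha$. On a product of $j$ distinct matrices $\gamma_{\mu_1}\cdots\gamma_{\mu_j}$, the map $\rho$ acts as multiplication by
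\begin{equation}\label{rho}
(-1)^j\,(r-2R_{\mu_1}-\cdots-2R_{\mu_j})\,.
\end{equation}
We expand the integrands in $P$ and $m_q$ before integrating. Loop corrections to the matrix elements of the bare operators are then scaleless, and the expansion gives the bare Wilson coefficients \cite{GL}.

A background gluon attached to a quark line inside the loop has the color factor $C_F-C_A/2$. Attached to the gluon line it has $C_A/2$. All other terms have $C_F$, the sum of the two. The calculation therefore splits into two abelian ones, in which $P$ flows through the loop along the quark lines or along the gluon line. By a shift of $k$, they differ only in the explicit $F$ terms of the loop. Thus
\begin{equation}\label{color}
c_5^{(1)}=C_FX_0+\Big(C_F-\frac{C_A}{2}\Big)X_q+\frac{C_A}{2}X_g\,,
\end{equation}
where $X_q$ and $X_g$ are those $F$ terms for the two routes, and $X_0$ is the common part.

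\paragraph{Integrals.}
Let $[a,b]=(k^2)^{-a}(\ell^2-1)^{-b}$ and $\kappa=\big(k^2-(p\cdot k)^2/x\big)/n$. The average over transverse directions gives $k\cdot\tilde k\to k^2-\delta\kappa$. Denote by $I_{ab}$, $J_{ab}$, $K_{ab}$, $M_{ab}$ the integrals of $[a,b]$ times $1$, $p\cdot k$, $\kappa$, $\kappa\,p\cdot k$. One Feynman parameter gives
\begin{equation}
I_{ab}=(-1)^{a+b}(\mu^2e^{\gamma_E})^\epsilon\,\frac{\Gamma(a+b-d/2)}{\Gamma(a)\Gamma(b)}\int_0^1dy\,y^{b-1}(1-y)^{a-1}\big[y(\Delta+xy)\big]^{d/2-a-b}\,.
\end{equation}
A factor $p\cdot k$ inserts $-xy$. A factor $\kappa$ replaces $d$ by $d+2$ in this formula and multiplies it by $-1/2$. With $E=1/\epsilon+l-L$ and $H=E+1+x\chi$, we have, up to $\mathcal{O}(\epsilon)$,
\begin{align}
I_{11}&=H-2x\chi\,, & I_{12}&=-1-x\chi\,, & I_{21}&=H/\Delta\,,\nonumber\\
I_{22}&=-\frac{H+1+x-x\Delta\chi}{\Delta^2}\,, & I_{31}&=\frac{H+2x-x\Delta\chi}{\Delta^3}\,, & J_{21}&=x\chi\,,\nonumber\\
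J_{31}&=\frac{x(H+2-\Delta\chi)}{2\Delta^2}\,, & J_{22}&=x\chi-\frac x\Delta\,, & K_{22}&=-\frac\chi2\,,\nonumber\\
K_{21}&=\frac{E+2-\chi}{4}\,, & K_{31}&=\frac{H+\Delta\chi}{4\Delta}\,, & K_{32}&=-\frac{J_{31}}{2x}\,,\nonumber\\
M_{31}&=\frac{2\chi-1}{8}\,, & M_{32}&=\frac{\chi}{2}-\frac{1}{4\Delta}\,.\label{ints}
\end{align}
Of $J_{32}$ we need only the pole, $-x/(\epsilon\Delta^3)$. Three combinations recur:
\begin{align}
n_1&=r(I_{11}+J_{21}-\delta K_{21})=\tfrac14r^2(E+2-\chi)+r(\chi-\tfrac12)\,,\nonumber\\
n_2&=n_1+(2-r)J_{21}\,,\qquad n_3=r(I_{21}-\delta K_{31})+2J_{31}\,.
\end{align}
Until the renormalization step, $r$ is an independent parameter and $c\equiv c_5^{(0)}$ is kept in $d$ dimensions. The symbol $\partial$ means $\partial/\partial\Delta$ at fixed $x$ in Eq.(\ref{tree}), which is the derivative with respect to $m^2$.

\paragraph{Self-energy diagram.}
The loop equals $A\slashed p+B+U_1\F+U_2\slashed p\F_B$, with
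\begin{equation}
A=2(2-d)K_{21}=-(E+1-\chi)\,,\qquad B=dI_{11}=4E+2-4x\chi\,.
\end{equation}
From Eq.(\ref{prop}), the $F$ terms of the integrand are $-\frac14\gamma^\alpha\{\slashed\ell+1,\F\}\gamma_\alpha[1,2]$ for the quark route and $-2F_{\alpha\beta}\gamma^\alpha(\slashed\ell+1)\gamma^\beta[2,1]$ for the gluon route. They give $(U_1,U_2)=(0,\chi)$ and $(-2I_{21},\,2I_{21}+2\chi)$, respectively. Inserted between two heavy propagators and averaged with Eq.(\ref{proj}), such terms contribute
\begin{equation}
\mathcal{H}[U_1,U_2]=\frac{[(1+x)U_1+2xU_2](t^2-n)+2t\Delta U_1}{N\Delta^2}\,.
\end{equation}

The symmetrically ordered part $A\slashed p+B$ equals the same function of the matrix $\slashed p+\slashed P$, plus $F$ terms with $(U_1,U_2)=(-B'/2,-A'/2)$. Here $B'=4\chi$ and $A'=(1-2\chi)/x$. With $f_1=[(1+x)B+2xA]/\Delta^2$, the contribution to $X_0$ is
\begin{align}
s_0={}&\mathcal{D}f_1+\mathcal{H}[-B'/2,-A'/2]\nonumber\\
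={}&\Big(\frac6\epsilon+6l+8\Big)\partial c+(2E-2L+8)\,c+\frac{x}{\Delta^3}+\frac{2x-1}{2\Delta^2}+\chi+\frac{16-r^2}{12}\Big(\frac1\Delta-\chi\Big)\nonumber\\
&-\frac{(1+2x\chi)(r^2-2r-2)+4(r-1)\Delta\chi}{12\Delta^2}\,.
\end{align}
For the second equality we used $f_1=(1/\epsilon+l)(6/\Delta^2-2/\Delta)+8/\Delta^2-4/\Delta+L(2/x+4/\Delta)$.

\paragraph{Vertex diagram.}
The common part has three pieces. The first comes from the trace without $F$, whose $m$-odd part is
\begin{equation}
\int_k\frac{r(k-u)\cdot\tilde k+2(p+u)\cdot k}{[(p+u)^2-1]\,(k-u)^2}\,[1,1]\,.
\end{equation}
Applying $-\Box_u/(4d)$ at $u=0$ gives
\begin{align}
v_a={}&n_2\Big(\frac{1}{2\Delta^2}+\frac{2x}{d\Delta^3}\Big)-\frac{(d-4)n_3}{2d\Delta}+\frac{(2-r)I_{21}+r\delta K_{31}}{d\Delta}\nonumber\\
&+\frac{(r+2)J_{21}-2r\delta M_{31}+4x(I_{21}-nK_{31})}{d\Delta^2}\,.
\end{align}
The second is the $F$ term of the outer propagator, $-(\slashed p\tilde\F_B+\tilde\F)/(2\Delta^2)$, multiplied by the loop at $u=0$, which is $n_1+(2-r)J_{21}\slashed p/x$:
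\begin{equation}
v_b=-\frac{(r^2-d)n_2-2t(2-r)J_{21}}{2N\Delta^2}\,.
\end{equation}
The third is the ordering term of Eq.(\ref{star}) between the outer propagator and the loop. Its integrand is $F_{\mu\nu}\,\partial^\mu\tilde S(p)\,k^\nu\rho\big((\tl+1)\slashed k\big)[3,1]$, and Eqs.(\ref{proj}) and (\ref{rho}) give
\begin{equation}
v_c=\frac{(r-1)(r-2)I_{21}+3r\delta K_{31}}{N\Delta}+\frac{4nxK_{31}-2r\delta M_{31}}{N\Delta^2}\,.
\end{equation}
With Eq.(\ref{ints}), the sum is
\begin{equation}
v_0=(n_2+H)\,c+\frac{3x}{4\Delta^3}+\frac{r^2+4r+16}{48\Delta^2}+\frac{r(r-4)+x(r^2-4)}{24\Delta^2}\,\chi\,.
\end{equation}

For the gluon route, Eq.(\ref{avg}) implies $\langle F_{\alpha\beta}X^\alpha\gamma^\beta\rangle=\tr(X^\alpha\gamma_\alpha)/d$. The $F$ term of $D_{\alpha\beta}$ therefore gives $v_g=2n_3/(d\Delta)$.

For the quark route we need the $F$ term of the product $\tilde S(\ell)S_0(k)$:
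\begin{align}
Y={}&-\tfrac14\{\tl+1,\tilde\F\}\slashed k\,[1,2]-\tfrac14(\tl+1)\{\slashed k,\F\}\,[2,1]\nonumber\\
&+\tfrac12F_{\mu\nu}\Big(\tilde\gamma^\mu-\frac{2\ell^\mu(\tl+1)}{\ell^2-1}\Big)\Big(\gamma^\nu-\frac{2k^\nu\slashed k}{k^2}\Big)[1,1]\,.
\end{align}
Write $Y=Y_e+Y_o$, with even and odd numbers of Dirac matrices. Let $y_{\mu\nu}$ and $z_{\mu\nu}$ be the coefficients of $F_{\mu\nu}\gamma^{\mu\nu}$ (no sum, symmetrized in $\mu,\nu$) in $Y_e$ and $\slashed pY_o$. After the transverse average, with $s=R_i+R_j$,
\begin{align}
z_{ij}&=-\tfrac12\,p\cdot k\,\big(R_iR_j[1,2]+[2,1]\big)\,,\nonumber\\
y_{ij}&=z_{ij}-\tfrac12\,k\cdot\tilde k\,\big(R_iR_j[1,2]+[2,1]\big)+\tfrac14s\,[1,1]\,,\nonumber\\
z_{0i}&=\tfrac12(R_i\,p\cdot k-p\cdot\ell)[1,2]+x\kappa[2,2]\,,\nonumber\\
y_{0i}&=\tfrac12\big((d-rR_i)\kappa-\ell^2\big)[1,2]+\tfrac12(dR_i-r)\kappa[2,1]\nonumber\\
&\quad+\tfrac14(1-R_i)[1,1]+\kappa(p\cdot\ell-R_i\,p\cdot k)[2,2]\,.
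\end{align}
By Eq.(\ref{rho}),
\begin{align}
-N\Delta\,v_q=\int_k\frac1{k^2}\Big\{&\sum_{i\ne j}\big[(r-2s)y_{ij}-(r-2-2s)z_{ij}\big]\nonumber\\
&+2\sum_i\big[(r-2-2R_i)y_{0i}-(r-2R_i)z_{0i}\big]\Big\}\,.
\end{align}
The sums follow from $\sum_iR_i=t$ and $\sum_{i\neq j}R_iR_j=t^2-n$:
\begin{align}
-N\Delta\,v_q={}&-\tfrac12r(r^2+4-3d)(I_{12}-\delta K_{22})+r^2I_{12}\nonumber\\
&-\tfrac12r(d^2-7d+4)(I_{21}-\delta K_{31})+\big[\tfrac12(d-5)r^2-d(d-2)\big]I_{21}\nonumber\\
&-\big[2r^2+(d-6)r+10-7d\big]J_{22}-n(n-1)J_{31}\nonumber\\
&+2r\delta M_{32}+2nx(I_{22}-2K_{32})\,.
\end{align}

\paragraph{Box diagram.}
The $m$-odd part of $S_0\tilde SS_0$ without $F$ is $[1,1]$. The common part is therefore $b_0=(d-4)I_{31}/2=-1/\Delta^3$, and the gluon route gives $b_g=-2I_{31}$. For the quark route, Eqs.(\ref{star}) and (\ref{prop}) give the $m$-odd $F$ term
\begin{equation}
-\tfrac12\F\,[2,1]-F_{\mu\nu}\ell^\nu(\gamma^\mu\slashed k-\slashed k\gamma^\mu)\,[2,2]-\tfrac12\slashed k\tilde\F\slashed k\,[2,2]\,.
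\end{equation}
We use $\langle\gamma^\alpha X\gamma_\alpha\rangle=(d-4)\langle X\rangle$ and $N\langle\slashed k\tilde\F\slashed k\rangle=(r^2-d+4)k^2-4r\,k\cdot\tilde k$ to obtain
\begin{equation}
b_q=(4-d)\Big\{\frac{I_{31}}{2}+\frac2d(J_{32}+I_{22})+\frac{(r^2-4r+4-d)I_{22}+4r\delta K_{32}}{2N}\Big\}\,.
\end{equation}
The poles in the braces cancel, so $b_q=\mathcal{O}(\epsilon)$.

\paragraph{Sum of the diagrams.}
We have $X_0=s_0+2v_0+b_0$ and $X_{q,g}=\mathcal{H}[U_1,U_2]+2v_{q,g}+b_{q,g}$. Substituting Eq.(\ref{ints}),
\begin{align}
X_0&=\Big(\frac6\epsilon+6l+8\Big)\partial c+2(E-L+4+n_2+H)\,c+\Phi_0\,,\nonumber\\
X_q&=2Hc+\Phi_q\,,\qquad X_g=-2Hc+\Phi_g\,,\label{X}
\end{align}
where
\begin{align}
\Phi_0={}&\frac{5x-2}{2\Delta^3}+\frac{24x+8+8r-r^2}{24\Delta^2}+\frac{16-r^2}{12\Delta}+\frac{\chi}{12}\Big[r^2-4+\frac{r^2-8r+4}{\Delta}\Big]\,,\nonumber\\
\Phi_q={}&\frac{x(1+2x)}{2\Delta^3}+\frac{r^2-16-8x(r^2-r-9)}{24\Delta^2}-\frac{r(r-4)(r+2)}{12\Delta}\nonumber\\
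&+\chi\Big[\frac{x(r^2-2r-2-6x)}{6\Delta^2}-\frac{r(r-4)(r^2-8)+2x(r^3-6r^2-4r+36)}{24\Delta}\Big]\,,\nonumber\\
\Phi_g={}&-\frac{x}{\Delta^3}-\frac{(r-4)(r+1)}{6\Delta^2}+\chi\Big[\frac{x(r-1)^2}{3\Delta^2}+\frac{r(r-4)}{4\Delta}\Big]\,.\label{Phi}
\end{align}

\paragraph{Dimensions 3 and 4.}
At $P=0$ and $m_q=0$, Eq.(\ref{diag}) gives
\begin{equation}\label{c3}
c_3^{(1)}=C_F\big(f_1-2n_2/\Delta+dI_{21}\big)\,.
\end{equation}

For $c_4$ we need the terms linear in $P$ and the terms linear in $m_q$ from $S_0$. The self-energy diagram gives $(rf_2+2xf_2')/d$, with $f_2=[(1+x)A+2B]/\Delta^2$. The box gives $2[d+(2-d)/d]\int_k\tilde\ell\cdot k\,[3,1]$, where the two terms come from $m_q$ and $P$. Each vertex diagram gives
\begin{equation}
\frac1d\,\frac{\partial}{\partial u_\mu}\int_k\frac{\mathcal{T}_\mu\,[1,1]}{[(p+u)^2-1](k-u)^2}\bigg|_{u=0}-\frac1\Delta\int_k\big[(2-r)\,p\cdot\ell+r\big][2,1]\,,
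\end{equation}
with $\mathcal{T}_\mu=\tr\,\gamma_\mu\big[(\slashed p+\tilde{\slashed u})\rho(\tl\slashed k)+\rho(\slashed k)\big]$. At $u=0$ and after the transverse average,
\begin{gather}
\partial\mathcal{T}_\mu/\partial u_\mu=r^2\,\tilde\ell\cdot k\,,\qquad p\cdot\mathcal{T}=xr\,\tilde\ell\cdot k+(2-r)\,p\cdot k\,,\nonumber\\
k\cdot\mathcal{T}=rk^2(x+p\cdot k)+(2-r)k^2-2\kappa\,[x(d+r-2)+\delta]\,.
\end{gather}
All the integrals are in Eq.(\ref{ints}), and the sum is
\begin{align}
\frac{c_4^{(1)}}{C_F}={}&\Big(\frac6\epsilon+6l+8\Big)\partial c_4^{(0)}+(2n_1-2E-5L+2-x\chi)\,c_4^{(0)}-\frac{5r}{4}+\frac{6-5x+5x^2}{2\Delta^2}\nonumber\\
&+\chi\Big[\frac{r(1-5x)+10x-4}{4}+\frac{(2-r)x-5(4-r)}{4\Delta}-\frac{(2-r)x}{\Delta^2}\Big]\,.\label{c4}
\end{align}

\paragraph{Renormalization.}
In each of Eqs.(\ref{X}), (\ref{c3}) and (\ref{c4}), the explicit pole is the operator
\begin{equation}\label{pole}
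\frac1\epsilon\Big[C_F\Big(\frac{r^2}{2}-2\Big)+3C_F\,m\frac{\partial}{\partial m}+\frac{\gamma_j}{2}\Big]
\end{equation}
acting on the corresponding $d$-dimensional tree term of $\Pi$. The constants are
\begin{equation}
\gamma_3=-6C_F\,,\qquad \gamma_4=0\,,\qquad \gamma_5=10C_F-4C_A\,.
\end{equation}
These are the known anomalous dimensions of the three operators, defined by $dO/d\log\mu=-a\gamma O$; for $\gamma_5$ see Refs.\cite{NarTar,Morozov}. In particular $O_5(\mu)\propto\alpha_s(\mu)^{2/27}$ for three flavors. (The ratio of couplings is inverted in the corresponding formula of Ref.\cite{Wang}.)

The $\overline{MS}$ counterterms of the two currents, the mass and the operator subtract Eq.(\ref{pole}) with $r^2$ replaced by $r_0^2$. Since $(r^2-r_0^2)/(2\epsilon)\to\xi$, the renormalized coefficients follow by a simple rule:
\begin{center}
\emph{drop $1/\epsilon$, set $d=4$ and $r=r_0$, and add $C_F\,\xi\,c_j^{(0)}$ to $c_j^{(1)}$.}
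\end{center}
Eqs.(\ref{color}), (\ref{X}), (\ref{Phi}) and (\ref{c4}), with this rule, are our result for all the currents, including the tensor current ($r_0=0$). For the pseudoscalar and scalar currents they reduce, using $x^2\chi=-x-L$, to
\begin{align}
c_5=\frac{x}{2\Delta^3}\Big\{1&+aC_F\Big[-\frac{18l+24}{\Delta}+14l-18L+20+2(1-2x)\chi\Big]\nonumber\\
&+\frac{aC_A}{2}\big[-4l+8L-5+2\Delta\chi\big]\Big\}\,,\label{c5P}\\
c_4=\frac{1}{2\Delta^2}\Big\{x&-2+aC_F\Big[\frac{12l+16}{\Delta}-6(2-x)(l-L)-16+11x\Big]\Big\}\,.\label{c4P}
\end{align}
For the vector and axial-vector currents they reduce to
\begin{align}
c_5=\frac{1}{2\Delta^3}\Big\{1&+aC_F\Big[-\frac{18l+24}{\Delta}+14l-10L+\frac{64+8x}{3}+\frac{20x-2}{3}\chi\Big]\nonumber\\
&+\frac{aC_A}{2}\Big[-4l+8L-\frac{11+4x}{3}-\frac23\Delta\chi\Big]\Big\}\,,\label{c5V}\\
c_4=\frac{1}{2\Delta^2}\Big\{-1&+aC_F\Big[\frac{(6l+8)(1+x)}{\Delta}+6L+1+6x-8\Delta\chi\Big]\Big\}\,.\label{c4V}
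\end{align}

\paragraph{Borel sum rules.}
Let $T^2$ be the Borel parameter, and define $w=m^2/T^2$, $\Lambda=\log w+\gamma_E$ and $\G=e^w\,\Gamma(0,w)$. Apart from a common factor $m^2e^{-w}$, the Borel transforms are
\begin{equation}
\frac{1}{\Delta^k}\to\frac{w^{k-1}}{(k-1)!}\,,\quad \frac{L}{\Delta^k}\to\frac{w^{k-1}\,[\psi(k)-\log w]}{(k-1)!}\,,\quad \frac Lx\to-\G\,,\quad \chi\to1-w\G\,.
\end{equation}
Partial fractions reduce Eqs.(\ref{c5P})--(\ref{c4V}) to these functions. With $C_F=4/3$ and $C_A=3$, the sum rules $\mathcal{N}f^2e^{-M^2/T^2}=B_T\Pi$ contain the terms
\begin{align}
B_T\Pi_P^5&=\frac{\langle\bar qg_s\sigma Gq\rangle}{2m}\,e^{-w}\Big\{\frac{w^2}{2}-w+\frac{\alpha_s}{\pi}W_P^5\Big\}=-B_T\Pi_S^5\,,\nonumber\\
B_T\Pi_V^5&=\frac{\langle\bar qg_s\sigma Gq\rangle}{2m}\,e^{-w}\Big\{\frac{w^2}{2}+\frac{\alpha_s}{\pi}W_V^5\Big\}=-B_T\Pi_A^5\,,\nonumber\\
B_T\Pi_P^4&=\frac{m_q\langle\bar qq\rangle}{2}\,e^{-w}\Big\{1+w+\frac{\alpha_s}{\pi}W_P^4\Big\}=B_T\Pi_S^4\,,\nonumber\\
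B_T\Pi_V^4&=\frac{m_q\langle\bar qq\rangle}{2}\,e^{-w}\Big\{w+\frac{\alpha_s}{\pi}W_V^4\Big\}=B_T\Pi_A^4\,,\label{borel}
\end{align}
where
\begin{align}
W_P^5={}&-\Big(l+\frac43\Big)w^3+\Big(\frac{55}{12}l+\frac{239}{48}+\frac76\Lambda\Big)w^2\nonumber\\
&-\Big(\frac{19}{6}l+\frac{127}{24}+\frac{19}{12}\Lambda\Big)w+\frac{17}{12}(\Lambda+\G)\,,\nonumber\\
W_V^5={}&-\Big(l+\frac43\Big)w^3+\Big(\frac{19}{12}l+\frac{5}{16}+\frac76\Lambda\Big)w^2\nonumber\\
&+\Big(\frac{55}{36}\Lambda+\frac{17}{36}\G-\frac{13}{9}\Big)w+\frac{19}{18}(\Lambda+\G)\,,\nonumber\\
W_P^4={}&-2\Big(l+\frac43\Big)w^2+\Big(2l+2\Lambda-\frac13\Big)w+2l+2\Lambda+\frac{11}{3}\,,\nonumber\\
W_V^4={}&-2\Big(l+\frac43\Big)w^2+\Big(2l+2\Lambda-\frac53-\frac83\G\Big)w+2+\frac83(\Lambda+\G)\,.\label{W}
\end{align}
The tree terms agree with Refs.\cite{Wang,JL}. As in Ref.\cite{Wang}, we make no continuum subtraction in the condensate terms. If one is wanted, the spectral densities above threshold follow from $\mathrm{Im}\,L=-\pi$.

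\paragraph{Checks.}
Besides the cancellation of the poles, there are four checks on the finite parts.

$\bullet$ \emph{Ward identities.} The divergence of the vector current is $(m-m_q)$ times the scalar current, up to a phase. With $c^L$ for $r=2-d$ and $c^S$ for $r=d$, this requires
\begin{equation}
x\,c_5^L=c_5^S\,,\qquad x\,c_4^{L(1)}=c_4^{S(1)}-2c_3^{S(1)}\,.
\end{equation}
At $r=-2$, Eq.(\ref{Phi}) gives
\begin{equation}
\Phi_g=-\frac{1}{\Delta^3}+\frac{3\chi}{\Delta^2}\,,\qquad \Phi_q=\Phi_0=\frac{4x-1}{2\Delta^3}+\frac{2\chi}{\Delta}\,.
\end{equation}
At $r=4$, $\Phi_g$ and $\Phi_q$ are $x$ times these values. The difference $x\Phi_0(-2)-\Phi_0(4)=-3x(1-\Delta\chi)/\Delta^2$ is cancelled by the $\partial c$ and $n_2c$ terms of $X_0$. Thus the first identity holds for each color structure. The second follows from Eq.(\ref{c4P}) and
\begin{align}
2\Delta^2c_4^{L(1)}&=C_F\big[(6l+8)(3x-1)/\Delta+15+18L+(36x-24)\chi\big]\,,\nonumber\\
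\Delta^2c_3^{S(1)}&=2C_F\,x\,\big[3(l-L)+1+3(1-2x)\chi\big]\,.
\end{align}

$\bullet$ \emph{Lorentz invariance at $p=0$.} At this point $c_5$ must be even in $r$. At $x=0$ we have $\chi=1/2$, and the odd powers of $r$ cancel separately in $n_2$, $\Phi_0$, $\Phi_q$ and $\Phi_g$.

$\bullet$ \emph{Static limit.} In terms of the pole mass $m[1+aC_F(3l+4)]$, the most singular terms for $\Delta\to0$ must have the form $C_\Gamma^2\,h_j\,c_j^{(0)}$, with $h_j$ independent of $\Gamma$. The matching coefficients are $C_{P/S}=1+aC_F(2+3l/2)$ and $C_{V/A}=1-aC_F(4+3l/2)$ \cite{BG}. Both channels indeed give the same functions of $\lambda=l-2L$:
\begin{equation}
h_3=1+6aC_F\,,\quad h_4=1+aC_F(3\lambda+1)\,,\quad h_5=1+a\Big[C_F(8\lambda+14)-C_A\Big(2\lambda+\frac52\Big)\Big]\,.
\end{equation}
In Euclidean time $\tau$, with $L_\tau=\log(\mu\tau e^{\gamma_E}/2)$, one replaces $\lambda$ by $2L_\tau-2$ in $h_4$ and by $2L_\tau-3$ in $h_5$. Then $h_3$ and $h_4=1+aC_F(6L_\tau-5)$ coincide with Eq.(37) of Ref.\cite{CG}. The dimension-5 factor,
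\begin{equation}
h_5=1+a\Big[C_F(16L_\tau-10)-C_A\Big(4L_\tau-\frac72\Big)\Big]=1+\frac{\alpha_s}{\pi}\Big(\frac73L_\tau-\frac{17}{24}\Big)\,,
\end{equation}
extends the static OPE of that reference.

$\bullet$ \emph{Dimension 3.} Eq.(\ref{c3}) gives
\begin{align}
B_T\Pi_P^3&=-m\langle\bar qq\rangle e^{-w}\Big\{1+\frac{2\alpha_s}{\pi}\Big[1+(1-w)\Big(l+\frac43\Big)-\G\Big]\Big\}\,,\nonumber\\
B_T\Pi_V^3&=-m\langle\bar qq\rangle e^{-w}\Big\{1+\frac{2\alpha_s}{3\pi}\big[2-(3l+4)w-w\G\big]\Big\}\,.
\end{align}
The first line reproduces Eq.(3.2) of Ref.\cite{JL}. In both channels the braces of Ref.\cite{Wang} exceed these by $\frac{4\alpha_s}{3\pi}[1+w-(1-w)l]$, a term whose $\mu$ dependence is not cancelled. A disagreement between the published expressions was already noted in Ref.\cite{PZ}.

\section{Numerical results and discussions}

The numbers in this section come from direct substitution in Eqs.(\ref{borel}) and (\ref{W}). We do not repeat the fits of the thresholds and Borel windows.

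We first examine how well the mixed condensate term is determined for the bottom mesons. We compare three evaluations:
\begin{itemize}
\item[(i)] The $\overline{MS}$ mass $m=4.45\,\mathrm{GeV}$ at $\mu=3\,\mathrm{GeV}$, with $\alpha_s=0.255$.
\item[(ii)] The corresponding one-loop pole mass $4.647\,\mathrm{GeV}$, with the currents and the condensate still at $3\,\mathrm{GeV}$. This is the type of choice made in Ref.\cite{Mutuk}. Reexpanding the tree terms adds $(l+\frac43)(w^3-\frac72w^2+w)$ to $W_P^5$ and $(l+\frac43)(w^3-\frac32w^2)$ to $W_V^5$.
\item[(iii)] The $\overline{MS}$ mass $m=\mu=4.18\,\mathrm{GeV}$, with $\alpha_s=0.226$. Here $O_5(\mu)=0.990\,O_5(3\,\mathrm{GeV})$. We multiply $\Pi_P$ by $(4.18/4.45)^2$ to refer the currents to $3\,\mathrm{GeV}$.
\end{itemize}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|ccc|ccc|}\hline\hline
 & & \multicolumn{3}{c|}{tree level} & \multicolumn{3}{c|}{with $\mathcal{O}(\alpha_s)$}\\
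channel & $T^2(\mathrm{GeV}^2)$ & (i) & (ii) & (iii) & (i) & (ii) & (iii)\\ \hline
$P$ & 4.5 & 1.46 & 1.19 & 1.57 & 1.53 & 1.48 & 1.62\\
$P$ & 5.5 & 1.77 & 1.60 & 1.63 & 1.90 & 1.88 & 1.96\\
$V$ & 4.5 & 2.67 & 2.04 & 3.68 & 2.50 & 2.46 & 2.60\\
$V$ & 5.5 & 3.98 & 3.27 & 4.99 & 3.89 & 3.84 & 4.07\\ \hline\hline
\end{tabular}
\end{center}
\caption{The coefficient $2B_T\Pi^5/O_5(3\,\mathrm{GeV})$ for the bottom quark, in units of $10^{-2}\,\mathrm{GeV}^{-1}$. The $S$ and $A$ channels have the opposite sign.}
\end{table}

In Table 1, the spread of the three evaluations in the vector channel is $(40-60)\%$ at tree level and about $6\%$ with the correction. In the pseudoscalar channel it falls from $(10-30)\%$ to $(4-9)\%$. The difference between the two mass schemes, (i) and (ii), falls from $(9-24)\%$ to $(1-3)\%$. The correction thus removes most of the mixed condensate part of the scheme ambiguity identified in Ref.\cite{Mutuk}. The gluon condensate part remains.

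Next we estimate the effect on the decay constants. At fixed $M$, $T^2$ and continuum threshold, a new term $\delta(B_T\Pi)$ gives
\begin{equation}
\delta f=\frac{e^{M^2/T^2}}{2\mathcal{N}f}\,\delta(B_T\Pi)\,.
\end{equation}
We take $M$ and $f$ from Table 1 of Ref.\cite{Wang}, and use its scales for the non-strange mesons and its condensate values. These give $O_5=-0.011\,\mathrm{GeV}^5$, whose weak running we neglect, $0.8$ times this value for the $s$ quark, and $m_s\langle\bar ss\rangle=-1.3\times10^{-3}\,\mathrm{GeV}^4$. In $\mathcal{N}_P$ we use $m_s=0.12\,\mathrm{GeV}$ for charm and $0.09\,\mathrm{GeV}$ for bottom. Each meson and its strange partner are evaluated at the same $\mu$, and at a value of $T^2$ that lies in both Borel windows.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|cccc|cc|cc|}\hline\hline
 & $\mu$ & $\alpha_s$ & $m$ & $T^2$ & $K_5(\%)$ & $K_4(\%)$ & $\delta f$ & $\delta f_s$\\ \hline
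$D,\,D_s$ & 1.0 & 0.48 & 1.40 & 1.5 & 18 & 12 & $+0.34$ & $+0.09$\\
$D^*,\,D_s^*$ & 1.0 & 0.48 & 1.40 & 2.2 & 6 & 9 & $-0.10$ & $-0.14$\\
$D_0^*,\,D_{s0}^*$ & 1.5 & 0.35 & 1.21 & 2.5 & 17 & 26 & $-0.42$ & $-0.71$\\
$D_1,\,D_{s1}$ & 1.5 & 0.35 & 1.21 & 3.1 & 22 & 37 & $+0.12$ & $-0.02$\\ \hline
$B,\,B_s$ & 2.5 & 0.275 & 4.62 & 6.0 & 6 & 10 & $-0.04$ & $-0.09$\\
$B^*,\,B_s^*$ & 2.5 & 0.275 & 4.62 & 6.5 & 12 & 3 & $-0.19$ & $-0.16$\\
$B_0^*,\,B_{s0}^*$ & 3.0 & 0.255 & 4.45 & 7.0 & 8 & 1 & $+0.04$ & $+0.03$\\
$B_1,\,B_{s1}$ & 3.0 & 0.255 & 4.45 & 7.4 & 2 & $-10$ & $+0.02$ & $+0.06$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The corrections $K_5$ and $K_4$ relative to the tree terms of Eq.(\ref{borel}), and the resulting shifts, in MeV, of the non-strange and strange decay constants. The units of $\mu$ and $m$ are GeV, and those of $T^2$ are $\mathrm{GeV}^2$.}
\end{table}

Table 2 shows that the corrections are moderate at these scales, and every shift is below $1\,\mathrm{MeV}$. The ratio $f_{D_s}/f_D$ changes by about $-0.0015$. These corrections therefore cannot account for the difference between the value $1.15\pm0.06$, found at $\mathcal{O}(\alpha_s)$ in Ref.\cite{Wang}, and the experimental value $1.258\pm0.038$ quoted there. The total errors of the decay constants, which come mainly from other sources, are essentially unchanged.

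\section{Conclusion}

We have derived the $\mathcal{O}(\alpha_s)$ Wilson coefficients of $\langle\bar qg_s\sigma Gq\rangle$ and $m_q\langle\bar qq\rangle$ in the heavy-light correlation functions, for all Dirac structures and any heavy quark mass. Their Borel transforms, Eqs.(\ref{borel}) and (\ref{W}), can be inserted directly into existing sum rules for the pseudoscalar, scalar, vector and axial-vector mesons. Both chirality-odd condensates that drive the parity splitting are now available at next-to-leading order. For the bottom mesons, the scale and scheme ambiguity of the mixed condensate term is reduced to below $10\%$ at the Borel parameters considered. The direct effect on the decay constants is less than $1\,\mathrm{MeV}$. At finite heavy quark mass, the gluon condensate is the only term through dimension 5 that is still at leading order, apart from the small $m_q^2\langle\bar qq\rangle$ and $m_q\langle G^2\rangle$ terms.

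\end{document}
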